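\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\no}{\noindent}

\title{Geodesic dividing curves and tight Beltrami fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\no Komendarczyk bounded from below the volume of a Seifert fibered
3-manifold whose metric is adapted to an invariant contact form that is not
universally tight. We give a short proof of this bound, in which the only
result quoted from contact topology is Bennequin's theorem. The proof also
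removes a covering degree from the estimate.
\end{abstract}
\begin{center}
\small {\bf keywords}: tight contact structures, Beltrami fields, adapted
metrics, dividing sets, closed geodesics.
\end{center}

\section{Introduction.}

A 1-form $\alpha$ on a 3-manifold $M$ is a \emph{contact form} if
$\alpha\wedge d\alpha$ has no zeros. The contact structure $\xi=\ker\alpha$ is
\emph{overtwisted} if some embedded disc is tangent to $\xi$ at all its boundary
points, and \emph{tight} otherwise. It is \emph{universally tight} if its lift
to the universal cover, and hence to every cover, is tight. Overtwisted
structures were classified by Eliashberg \cite{El}. The first tight example, the
standard structure $\ker(dz-y\,dx)$ on $\R^3$, is due to Bennequin \cite{Be}.

Metrics adapted to contact forms were introduced by Chern and Hamilton
\cite{CH}, and they appear in hydrodynamics through Beltrami fields \cite{EG}.
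Curvature conditions on such metrics can force tightness, as Etnyre,
Komendarczyk and Massot showed using holomorphic curves \cite{EKM}. An earlier
result of a different kind is the Main Theorem of Komendarczyk
\cite[Section~6]{Ko}. Suppose that $\alpha$ is preserved by a unit Killing field
with closed orbits, and that $\xi$ is not universally tight. Under a hypothesis
on the curvature or on the orbit space, that theorem gives
\begin{equation}\label{eq:old}
\Vol(M)\geq\frac{2\pi\,l_{\min}}{m_\alpha\,k}.
\end{equation}
Here $l_{\min}$ is the length of the shortest orbit, $m_\alpha$ is computed from
$\Delta_M\ln\|\alpha\|$ and the curvature, and $k\geq1$ is the degree of a
covering of $M$ by a circle bundle. The purpose of this paper is the following.
\begin{itemize}
\item[] Derive \eqref{eq:old}, with $k=1$, directly from the Gauss--Bonnet
formula and Bennequin's theorem.
\end{itemize}

We keep the plan of \cite{Ko}, the only earlier proof known to us: find a disc
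bounded by a dividing curve and integrate the curvature over it. There, the disc
comes from Giroux's classification of invariant contact structures on circle
bundles \cite{Gi}, applied to a finite cover. The boundary term is computed from
a subelliptic equation for the contact Hamiltonian, which is derived in a moving
frame. We need neither the equation, nor the finite cover, nor the
classification. After the metric is multiplied by $\|\alpha\|^2$ the dividing
curves are \emph{geodesics}, so there is no boundary term
(Section~\ref{sec:geometry}). The disc is supplied by a normal form over
rectangles and an induction on the number of dividing arcs
(Section~\ref{sec:tight}). Both versions of the Main Theorem are stated and
proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusions} contains
closing remarks.

\section{Adapted metrics and the orbit space.}\label{sec:setting}

In this section we fix the notation and recall standard facts about circle
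actions. Manifolds are smooth and connected, and Laplacians have the sign
$\Delta=-\operatorname{div}\nabla$.

\begin{definition}
A metric $g$ is \emph{adapted} to a contact form $\alpha$ if
$\ast\,d\alpha=\mu\,\alpha$ for a nowhere zero function $\mu$.
\end{definition}

\no Our standing assumption is that of \cite{Ko}:
\begin{itemize}
\item[(A)] $M$ is a closed oriented 3-manifold, $g$ is adapted to a contact form
$\alpha$ on $M$, and $X$ is a unit Killing field with closed orbits such that
$\Lie_X\alpha=0$.
\end{itemize}
Put $\eta=g(X,\cdot\,)$ and $\mathcal{E}=(\ast\,d\eta)(X)$, and let $\kappa_E$
be the sectional curvature of the planes $E=X^\perp$.

The closure of the flow of $X$ in the isometry group is a torus with the same
orbits as $X$. An effective torus action has a free orbit, so this torus is a
circle. Let $l$ be the least period of the flow. By the slice theorem, every
orbit is the core of an invariant neighborhood $(D^2\times S^1)/\mathbb{Z}_n$,
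for some $n\geq 1$, and has length $l/n$. Thus $\Sigma=M/S^1$ is a closed
oriented orbifold, with a cone point of order $n$ for each orbit with $n>1$. It
carries a metric $g_\Sigma$, of Gauss curvature $K$, for which
$\Pi:M\to\Sigma$ is a Riemannian submersion. We write $\chi$ for the orbifold
Euler characteristic; see \cite[\S2]{Sc} for its properties.

Identifying invariant functions $u$ on $M$ with functions on $\Sigma$, we have
\begin{equation}\label{eq:submersion}
\int_M u=l\int_\Sigma u,\qquad \Delta_M u=\Delta_\Sigma u,\qquad
K=\kappa_E+\tfrac34\,\mathcal{E}^2 .
\end{equation}
The first formula is Fubini's theorem. It implies the second, because $u$ has
the same gradient on $M$ and on $\Sigma$. The third is O'Neill's formula
\cite{ON}, because $\eta([e_2,e_3])=\pm\mathcal{E}$ for an orthonormal frame
$e_2,e_3$ of $E$.

If $\chi(\Sigma)\leq0$, the universal orbifold cover of $\Sigma$ is a plane
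\cite[\S2]{Sc}. Pulling back $\Pi$ to this plane replaces each
$(D^2\times S^1)/\mathbb{Z}_n$ by copies of $D^2\times S^1$. The result is a
covering of $M$ by a principal circle bundle over $\R^2$, necessarily trivial.
Unwrapping its fibers, we obtain the universal cover
\begin{equation}\label{eq:cover}
\widetilde M=\R^2\times\R,\qquad\text{with $X$ lifting to }\partial_t .
\end{equation}

\section{The dividing set is geodesic.}\label{sec:geometry}

Assume (A). Let $R$ be the Reeb field, defined by $\alpha(R)=1$ and
$\iota_R\,d\alpha=0$.

\begin{definition}
The \emph{dividing set} $\Gamma\subset\Sigma$ is the zero set of the invariant
function $f=\alpha(X)$.
\end{definition}

Cartan's formula gives $df=-\iota_X\,d\alpha$. In particular $df(R)=0$. At a
zero of $f$ the vector $X$ lies in $\xi$, where $d\alpha$ is nondegenerate, so
$df\neq0$. The stabilizer of such a point acts on $E$ by rotations fixing
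$\nabla f$, and is therefore trivial. Hence $\Gamma$ is a finite union of
disjoint embedded circles which avoid the cone points.

The first half of the next proof is the known fact that Beltrami fields are
conformally geodesic; see Chern and Gross \cite{CG}, and compare \cite{Su} and
\cite[Section~2]{EKM}.

\begin{lemma}\label{lem:geodesic}
The components of $\Gamma$ are geodesics of
$\hat g_\Sigma=\|\alpha\|^2g_\Sigma$.
\end{lemma}

\begin{proof}
Since $d\alpha=\mu\ast\alpha$, the $g$-dual $\alpha^\sharp$ of $\alpha$ spans
$\ker d\alpha$, so $R=\alpha^\sharp/\|\alpha\|^2$. In the metric
$\hat g=\|\alpha\|^2g$, the field $R$ is therefore dual to $\alpha$ and has unit
length. For every vector $Y$,
\[
0=d\alpha(R,Y)=\hat g(\hat\nabla_RR,Y)-\hat g(\hat\nabla_YR,R)
=\hat g(\hat\nabla_RR,Y),
\]
so Reeb orbits are $\hat g$-geodesics. The function $f=\hat g(R,X)$ is constant
along them. An orbit starting over $\Gamma$ thus stays over $\Gamma$, and is
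horizontal for the Riemannian submersion
$(M,\hat g)\to(\Sigma,\hat g_\Sigma)$. Horizontal geodesics project to
geodesics.
\end{proof}

\no This gives at once the integral identity on which \cite{Ko} is based. Set
\begin{equation}\label{eq:q}
q=\Delta_M\ln\|\alpha\|+\kappa_E+\tfrac34\,\mathcal{E}^2 .
\end{equation}

\begin{corollary}\label{cor:gb}
If $\Omega$ is the closure of a component of $\Sigma\setminus\Gamma$, then
\[
\int_{\Pi^{-1}(\Omega)}q=2\pi\,l\,\chi(\Omega).
\]
\end{corollary}

\begin{proof}
The curvature form of $\hat g_\Sigma$ is
$(K+\Delta_\Sigma\ln\|\alpha\|)\,dA$, where $dA$ is the area form of $g_\Sigma$.
Since $\partial\Omega$ is geodesic, its integral over $\Omega$ is
$2\pi\chi(\Omega)$ by Gauss--Bonnet. Now apply \eqref{eq:submersion}.
\end{proof}

\section{Dividing sets without closed curves.}\label{sec:tight}

We now prove the half of Giroux's criterion \cite[Theorem~4.5]{Gi} that we
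need. The idea of joining the dividing arcs into one curve and then invoking
Bennequin's theorem comes from the usual proof, which relies on the realization
lemma for characteristic foliations. Here a single normal form does both the
joining and the embedding in $\R^3$. It is obtained by straightening a
Legendrian vector field, a classical device which Giroux applies to transverse
structures in \cite[Section~2]{Gi}.

No metric is involved in this section. Let $f$ be a function and $\beta$ a
1-form on a surface $F$, such that $\alpha=f\,dt+\beta$ is a contact form on
$F\times\R$. Then
\[
\alpha\wedge d\alpha=\omega\wedge dt,\qquad \omega=f\,d\beta+\beta\wedge df .
\]
We orient $F$ by the area form $\omega$. Along $\Gamma=f^{-1}(0)$ we have
$\beta\wedge df\neq0$. Thus $0$ is a regular value of $f$, and $\ker\beta$ is a
line transverse to $\Gamma$.

\begin{lemma}\label{lem:rectangle}
Let $Q\subset F$ be a rectangle with coordinates $(x,s)$ such that
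$\beta(\partial_s)=0$ along $\Gamma\cap Q$. There are real functions
$u$, $\theta$ and $r>0$ on $Q$ such that
\begin{equation}\label{eq:normal}
\alpha=r\,\bigl(\cos\theta\;d(t+u)+\sin\theta\;dx\bigr),\qquad
\omega=r^2\,d\theta\wedge dx .
\end{equation}
The map $(x,\theta):Q\to\R^2$ is an embedding, and $\ker\alpha$ is tight on
$Q\times\R$.
\end{lemma}

\begin{proof}
Write $\beta=a\,dx+b\,ds$. As $b$ vanishes on the regular level $\Gamma$, the
quotient $b/f$ is smooth. Choose $u$ with $\partial_su=b/f$ and put $\tau=t+u$.
Then $\alpha=f\,d\tau+(a-f\,\partial_xu)\,dx$. The two coefficients have no
common zero, so they can be written as $r\cos\theta$ and $r\sin\theta$. This
gives \eqref{eq:normal}. Since $\omega\neq0$, we have $\partial_s\theta\neq0$,
so $(x,\theta)$ embeds $Q$ in $\R^2$. Finally, put
\[
y=x\cos\theta-\tau\sin\theta,\qquad z=x\sin\theta+\tau\cos\theta .
\]
Then $(\theta,y,z)$ embeds $Q\times\R$ in $\R^3$, and
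$\alpha=r\,(dz-y\,d\theta)$. This is tight by Bennequin's theorem.
\end{proof}

\begin{proposition}[Giroux]\label{prop:tight}
If $F=\R^2$ and $\Gamma$ contains no closed curve, then $\ker\alpha$ is tight.
\end{proposition}

\begin{proof}
Every compact set $C\subset\R^2$ lies in the interior of a closed disc $D$ whose
boundary is transverse to $\Gamma$. It therefore suffices to prove the
following, for every contact form $f\,dt+\beta$ defined over a closed disc $D$:
\begin{itemize}
\item[($\ast$)] If $\Gamma$ consists of $N$ arcs transverse to $\partial D$, and
$C\subset\operatorname{int}D$ is compact, then $C\times\R$ contains no
overtwisted disc.
\end{itemize}
We use induction on $N$.

\medskip
\no\emph{The case $N\leq1$.} Identify $\operatorname{int}D$ with the
$(x,s)$-plane so that $\Gamma$ is empty or is the line $s=0$. If it is empty,
apply Lemma~\ref{lem:rectangle} to a large square. Otherwise $\ker\beta$ is
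spanned along $\Gamma$ by a field $\partial_s+c(x)\,\partial_x$. For small
$\varepsilon>0$, the map
\[
(x,s)\longmapsto\bigl(x+\varepsilon\,c(x)\sin(s/\varepsilon),\,s\bigr)
\]
embeds a fixed large square onto a neighborhood of $C$, and takes $\partial_s$
to this field along $\Gamma$. So the lemma applies again.

\medskip
\no\emph{The case $N\geq2$.} We extend $\alpha$ across $\partial D$ so as to
join two arcs. Going around $\partial D$, we find consecutive endpoints
$p_1,p_2$ which belong to different arcs. Replacing $\alpha$ by $-\alpha$ if
necessary, assume that $f>0$ on the boundary interval between them. We may also
assume that $\beta$ is positive on the oriented tangent to $\partial D$ at $p_1$
and $p_2$. Indeed, by trimming $D$ slightly near $p_i$, away from $C$, we can add
to this tangent any vector tangent to $\Gamma$, and $\beta$ is nonzero on
$T\Gamma$.

Let $I\subset\partial D$ be an interval slightly larger than $[p_1,p_2]$, with a
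positively oriented coordinate $x$. Since $\ker\beta$ is transverse to
$\partial D$ at $p_1$ and $p_2$, there is a thin collar
$Q=I\times[-\delta,0]$ of $I=\{s=0\}$ with $\beta(\partial_s)=0$ along $\Gamma$.
Apply Lemma~\ref{lem:rectangle} to it. The frame $(\partial_s,\partial_x)$ is
positive, so $\partial_s\theta>0$. In the coordinates $(x,\theta)$, the collar is
thus a strip bounded above by the graph of $\theta_0=\theta|_{s=0}$.

We have $f=r\cos\theta$, and $\beta(\partial_x)=r\sin\theta$ on $\Gamma$. After
adding a multiple of $2\pi$ to $\theta$, our choices of signs give
\[
|\theta_0|<\tfrac\pi2\ \text{ on }(p_1,p_2),\qquad
\theta_0(p_i)=\tfrac\pi2,\qquad
\tfrac\pi2<\theta_0<\tfrac{3\pi}2\ \text{ on }I\setminus[p_1,p_2].
\]
Choose a smooth function $\theta_1:I\to(\frac\pi2,\frac{3\pi}2)$ with
$\theta_1\geq\theta_0$, and with equality near $\partial I$. Enlarge $D$ by
attaching the region $\theta_0(x)\leq\theta\leq\theta_1(x)$. Extend $r>0$ and
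$u$ smoothly to this region, and define $\alpha$ over it by \eqref{eq:normal}.
The dividing set gains exactly the segment $[p_1,p_2]\times\{\frac\pi2\}$, which
joins two different arcs. The enlarged disc has $N-1$ arcs and no closed curve,
and the contact structure over $C$ is unchanged. This proves ($\ast$).
\end{proof}

\section{Proof of the Main Theorem.}\label{sec:main}

The two cases below are versions 1 and 2 of the Main Theorem of \cite{Ko}, with
$k$ replaced by $1$. (Version 2 is stated there in contrapositive form.) Recall
that $q$ was defined in \eqref{eq:q}.

\begin{theorem}[Main Theorem]\label{th:main}
Assume \emph{(A)}, and let $l_{\min}>0$ be a lower bound for the lengths of the
orbits of $X$. Suppose that one of the following holds, and define $m_\alpha$
accordingly:
\begin{itemize}
\item[\emph{(B1)}] $\kappa_E\leq-\frac34\,\mathcal{E}^2$, and
$m_\alpha=\max_M\bigl(0,\Delta_M\ln\|\alpha\|\bigr)$;
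\item[\emph{(B2)}] the orbifold $\Sigma$ is covered by a closed surface of
nonzero genus, and $m_\alpha=\max_M(0,q)$.
\end{itemize}
If $\xi=\ker\alpha$ is not universally tight, then
\begin{equation}\label{eq:main}
2\pi\,l_{\min}\ \leq\ \int_M\max(0,q)\ \leq\ m_\alpha\Vol(M).
\end{equation}
In particular, $m_\alpha>0$ and $\Vol(M)\geq2\pi\,l_{\min}/m_\alpha$.
\end{theorem}

\begin{proof}
In both cases $q\leq m_\alpha$, which gives the second inequality. In both cases
$\chi(\Sigma)\leq0$ as well: under (B1) this follows from Gauss--Bonnet, since
$K\leq0$ by \eqref{eq:submersion}.

On the universal cover \eqref{eq:cover}, the invariant form $\alpha$ becomes
$f\,dt+\beta$, and its kernel is overtwisted. By Proposition~\ref{prop:tight},
the preimage of $\Gamma$ in $\R^2$ contains a closed curve. An innermost one
bounds a compact disc, which is a finite orbifold cover of the closure $\Omega$
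of a component of $\Sigma\setminus\Gamma$. Hence
\[
0<\chi(\Omega)=\chi(|\Omega|)-\sum_i\Bigl(1-\frac1{n_i}\Bigr),
\]
where $|\Omega|$ is the underlying surface and the $n_i\geq2$ are the orders of
its cone points. Since $\partial\Omega\neq\emptyset$, this forces $\Omega$ to be
a disc with at most one cone point (the same count appears in
\cite[Section~1]{Ma2}). Let $n$ be the order of that point, or $n=1$ if there is
none. Then $\chi(\Omega)=1/n$, and $l/n$ is the length of an orbit.
Corollary~\ref{cor:gb} gives
\[
\int_M\max(0,q)\ \geq\ \int_{\Pi^{-1}(\Omega)}q\ =\ \frac{2\pi\,l}{n}
\ \geq\ 2\pi\,l_{\min}.\qedhere
\]
\end{proof}

\section{Conclusions.}\label{sec:conclusions}

When $\|\alpha\|$ is constant, Theorem~\ref{th:main} gives the following
consequence, already noted in \cite{Ko}.

\begin{corollary}
Under \emph{(A)} and \emph{(B1)}, a contact form of constant length defines a
universally tight contact structure.
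\end{corollary}

\no This applies to $\cos z\,dx+\sin z\,dy$ on the flat 3-torus, with
$X=\partial_x$. By the change of variables in Lemma~\ref{lem:rectangle}, the
universal cover of this example is the standard contact $\R^3$. So the Main
Theorem contains Bennequin's theorem, and any proof of it must use or reprove
that result.

A reader who prefers to quote Giroux's classification, as \cite{Ko} does, may
skip Section~\ref{sec:tight}. In the form given by Massot for Seifert manifolds
\cite[Section~1]{Ma2}, it supplies the disc $\Omega$. What remains of the proof
is then Lemma~\ref{lem:geodesic}, its corollary, and the last display of
Section~\ref{sec:main}.

\begin{remark}
With one more citation, the first inequality in \eqref{eq:main} holds under (A)
alone. Suppose that $\chi(\Sigma)>0$, so that $\Sigma$ is a sphere with at most
three cone points. A contact structure transverse to the fibers of a closed
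Seifert manifold is universally tight \cite[Theorem~A]{Ma1}. So if $\xi$ is not
universally tight, then $\Gamma\neq\emptyset$. At least two components of
$\Sigma\setminus\Gamma$ are discs, one of them has at most one cone point, and we
conclude as before. Since $\int_Mq=2\pi\,l\,\chi(\Sigma)$, this extension carries
information only for the cone orders $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque 107--108 (1983), 87--161.

\bibitem{CG} A. Chern and O. Gross, \emph{Force-free fields are conformally
geodesic}, arXiv:2312.05252.

\bibitem{CH} S.-S. Chern and R. S. Hamilton, \emph{On Riemannian metrics adapted
to three-dimensional contact manifolds}, Lecture Notes in Math. 1111, Springer,
1985, 279--308.

\bibitem{El} Y. Eliashberg, \emph{Classification of overtwisted contact
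structures on 3-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{EG} J. Etnyre and R. Ghrist, \emph{Contact topology and hydrodynamics
I: Beltrami fields and the Seifert conjecture}, Nonlinearity 13 (2000),
441--458.

\bibitem{EKM} J. Etnyre, R. Komendarczyk and P. Massot, \emph{Tightness in
contact metric 3-manifolds}, Invent. Math. 188 (2012), 621--657;
arXiv:0906.3487.

\bibitem{Gi} E. Giroux, \emph{Structures de contact sur les vari\'et\'es
fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001),
218--262; arXiv:math/9911235.

\bibitem{Ko} R. Komendarczyk, \emph{Tight Beltrami fields with symmetry}, Geom.
Dedicata 134 (2008), 217--238; arXiv:math/0612334.

\bibitem{Ma1} P. Massot, \emph{Geodesible contact structures on 3-manifolds},
Geom. Topol. 12 (2008), 1729--1776; arXiv:0711.0377.

\bibitem{Ma2} P. Massot, \emph{Infinitely many universally tight torsion free
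contact structures with vanishing Ozsv\'ath--Szab\'o contact invariants}, Math.
Ann. 353 (2012), 1351--1376; arXiv:0912.5107.

\bibitem{ON} B. O'Neill, \emph{The fundamental equations of a submersion},
Michigan Math. J. 13 (1966), 459--469.

\bibitem{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math.
Soc. 15 (1983), 401--487.

\bibitem{Su} D. Sullivan, \emph{A foliation of geodesics is characterized by
having no ``tangent homologies''}, J. Pure Appl. Algebra 13 (1978), 101--104.

\end{thebibliography}

\end{document}
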